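\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\nabla}
\newcommand{\Par}{\slashed{\partial}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\epf}{\hfill$\square$\medskip}

\title{\sc A gauge-free proof of regularity at the free boundary for
Dirac-harmonic maps from surfaces}
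\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sharp and Zhu that weakly Dirac-harmonic maps
from surfaces are smooth up to the free boundary, and of their $W^{2,p}$ estimate for
critical anti-symmetric systems with Neumann and Dirichlet data. The estimate follows by
duality from a sup bound for the adjoint equation. No Coulomb gauge, moving frame, Hardy
space or decay iteration is used, and the problem is never localised in the target.
\end{abstract}

\section{Introduction}

Dirac-harmonic maps were introduced in \cite{CJLW} as a version of the supersymmetric
nonlinear sigma model with commuting fields. Let $M$ be a compact spin Riemann surface
with spinor bundle $\Sigma M$, and let $N\subset\R^n$ be an isometrically embedded closed
Riemannian manifold. The fields are a map $\phi:M\to N$ and a section $\psi$ of
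$\Sigma M\otimes\phi^{-1}TN$, and the action is the conformally invariant functional
\begin{equation}\label{L}
L(\phi,\psi)=\int_M |d\phi|^2+\la\psi,\slashed{D}\psi\ra ,
\end{equation}
where $\slashed{D}$ is the Dirac operator along $\phi$. For surfaces with boundary,
Chen-Jost-Wang-Zhu \cite{CJWZ} fix a closed submanifold $\cS\subset N$. They admit the
pairs $(\phi,\psi)\in W^{1,2}\times W^{1,4/3}$ for which, along $\partial M$, the map
takes values in $\cS$ and the spinor obeys a chirality condition (see \eqref{chir}).
Critical points in this class are called \emph{weakly Dirac-harmonic maps with free
boundary on $\cS$}.

Such maps were shown in \cite{CJWZ} to be $C^{1,\beta}$ up to the boundary when $\cS$ is
totally geodesic. Sharp-Zhu \cite{SZ} proved smoothness for every $\cS$, by means of a
boundary estimate for systems of the type discovered by Rivi\`ere \cite{Ri}. Their proof
of that estimate starts from the Coulomb gauge and the H\"older estimate of
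Rivi\`ere-Struwe \cite{RS}, and continues with the Hardy space decay argument and the
bootstrap of \cite{Sh,ST}. To apply it they confine $\phi$ to one Fermi chart, which
takes the interior theory and another H\"older estimate, this time in a moving frame.

Parts of this scheme have simpler or alternative treatments. Schikorra \cite{Sch1} finds
the gauge by minimisation, and in \cite{Sch2} handles Neumann data through a nonlocal
system on the boundary. For approximate harmonic maps Jost-Liu-Zhu \cite{JLZ} avoid moving
frames, but still localise in the target and quote the gauge-based interior estimate. Di
Fratta \cite{DF} needs no gauge, but treats sphere targets or potentials whose divergence
is in $L^t$ for some $t>1$.

Here we prove both the estimate and the regularity theorem directly. Apart from basic
facts on Sobolev spaces, we quote only the classical theory of the Laplacian recalled in
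the appendix.

Let $B_r\subset\R^2$ be the disc of radius $r$ about $0$, $B_r^+=B_r\cap\{x_2>0\}$,
$I=(-1,1)\times\{0\}$ and $\vec n=(0,-1)$. We sum over repeated $\al\in\{1,2\}$. Given
$0\le s\le d$, write $\xi=(\xi',\xi'')\in\R^s\times\R^{d-s}$ and $R\xi=(\xi',-\xi'')$.
Let $W^{k,p}_\partial(I)$ be the space of traces on $I$ of $W^{k,p}(B_1^+)$, with the
quotient norm. For $\Omega_1,\Omega_2$ with values in $so(d)$ we consider
\begin{equation}\label{pde}
-\dv(A\D u)=\Omega_\al A\partial_\al u+f\ \text{ in }B_1^+,\qquad
\frac{\partial u'}{\partial\vec n}=\mathfrak g,\quad u''=\mathfrak k\ \text{ on }I .
\end{equation}
A weak solution is a map $u\in W^{1,2}(B_1^+,\R^d)$ with $u''=\mathfrak k$ on $I$ and
\begin{equation}\label{weak}
\int_{B_1^+}A\partial_\al u\cdot(\partial_\al\eta+\Omega_\al\eta)
=\int_{B_1^+}f\cdot\eta+\int_I A(\mathfrak g,0)\cdot\eta
\end{equation}
for all $\eta\in C_c^\infty(B_1^+\cup I,\R^d)$ with $\eta''=0$ on $I$. The main PDE
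result is the following.

\begin{thm}[cf.\ {\cite[Theorem 1.2]{SZ}}]\label{mainPDE}
Let $1<p<2$, $q=\frac{2p}{2-p}$ and $\Lambda\ge1$. Suppose that
$A\in W^{1,2}(B_1^+,GL(d))$ satisfies $\Lambda^{-1}|\xi|\le|A\xi|\le\Lambda|\xi|$ a.e.\
for all $\xi\in\R^d$, and that its trace on $I$ commutes with $R$. Let
$\Omega_\al\in L^2(B_1^+,so(d))$, $f\in L^p(B_1^+)$,
$\mathfrak g\in W^{1,p}_\partial(I)$ and $\mathfrak k\in W^{2,p}_\partial(I)$. Then every
weak solution of \eqref{pde} lies in $W^{2,p}_{loc}(B_1^+\cup I)$. There is
$\epsilon=\epsilon(d,\Lambda,p)>0$ such that, if
$\|\Omega\|_{L^2}+\|\D A\|_{L^2}\le\epsilon$ and $0<r<1$, then
\[
\|\D^2u\|_{L^p(B_r^+)}+\|\D u\|_{L^q(B_r^+)}\le
C\big(\|u\|_{L^1(B_1^+)}+\|f\|_{L^p(B_1^+)}
+\|\mathfrak g\|_{W^{1,p}_\partial(I)}+\|\mathfrak k\|_{W^{2,p}_\partial(I)}\big)
\]
with $C=C(d,\Lambda,p,r)$.
\end{thm}

\begin{rmk}
In \cite{SZ} the matrix $A$ commutes with $R$ throughout $B_1^+$. Asking for this only on
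$I$ costs nothing in the proof, and it allows us to dispense with Fermi coordinates.
\end{rmk}

\begin{rmk}
The idea is easiest to see for $A=\Id$. The adjoint equation
$\dv(\D z+\Omega z)=\dv h$ says that $\D z+\Omega z=h+\D^\perp b$ for some $b$. Taking
the scalar product with $z$ removes $\Omega$:
\[
\tfrac12\D|z|^2=z\cdot h+z\cdot\D^\perp b .
\]
Wente's inequality \cite{We,BC} now bounds $\|z\|_{L^\infty}^2$ by
$C\|\D z\|_{L^2}\|\D b\|_{L^2}\le C\|\Omega\|_{L^2}^2\|z\|_{L^\infty}^2$, up to terms in
$h$. So $z$ is bounded when $\Omega$ is small, and can be used as a test function. The
importance of bounded solutions of the adjoint equation is Rivi\`ere's discovery
\cite{Ri}; he constructs them by perturbing Uhlenbeck's gauge \cite{Uh}. The direct bound
above is, to our knowledge, new.
\end{rmk}

For Dirac-harmonic maps we obtain:

\begin{thm}[cf.\ {\cite[Theorem 1.6]{SZ}}]\label{breg}
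There is $\epsilon=\epsilon(N,\cS)>0$ with the following property. If $(\phi,\psi)$ is
weakly Dirac-harmonic on $B_1^+$ with free boundary $\phi(I)$ on $\cS$, and
$\|\D\phi\|_{L^2(B_1^+)}\le\epsilon$, $\|\psi\|_{L^4(B_1^+)}\le1$, then for every $k\ge1$
\begin{align*}
\|\D^k\phi\|_{L^\infty(B_{1/2}^+)}&\le
C\big(\|\D\phi\|_{L^2(B_1^+)}+\|\psi\|_{L^4(B_1^+)}^2\big),\\
\|\D^{k-1}\psi\|_{L^\infty(B_{1/2}^+)}&\le C\|\psi\|_{L^4(B_1^+)},
\end{align*}
with $C=C(k,N,\cS)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{SZ}}]\label{smooth}
For any closed submanifold $\cS\subset N$, every weakly Dirac-harmonic map from $M$ to
$N$ with free boundary on $\cS$ is smooth on $M$, including $\partial M$.
\end{thm}

\begin{rmk}
The arXiv version of \cite{SZ} bounds $\|\D^k\phi\|_{L^\infty}+\|\D^k\psi\|_{L^\infty}$
by $C\|\D\phi\|_{L^2}(1+\|\psi\|_{L^4})$. That right-hand side has to be corrected, as in
Theorem \ref{breg}. Indeed, take $\phi\equiv y\in\cS$ and
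$\psi=(x_1+ix_2,\mp(x_1-ix_2))\otimes e$ with a small $e\ne0$ in $T_y\cS$. This is a
solution with $\D\phi=0$ and $\D\psi\ne0$.
\end{rmk}

\begin{rmk}
Our argument is two-dimensional. It does not address the separate results of \cite{SZ} on
domains of higher dimension.
\end{rmk}

\paragraph{Layout of the paper}
Section \ref{secPDE} proves an interior estimate and deduces Theorem \ref{mainPDE}.
Section \ref{secDH} puts the free boundary problem in the form \eqref{pde} and treats the
spinor. Theorems \ref{breg} and \ref{smooth} are proved in section \ref{secreg}. The
appendix states the classical estimates we use.

\section{The PDE estimates}\label{secPDE}

For a pair $\Theta=(\Theta_1,\Theta_2)$ of $d\times d$ matrix functions in $L^2$, write
$\D^\Theta\zeta=\D\zeta+\Theta\zeta$. We call $\Theta$ \emph{$\Lambda$-metric} if there
is a symmetric matrix function $H\in W^{1,2}$ with
\begin{equation}\label{metric}
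\Lambda^{-2}\Id\le H\le\Lambda^2\Id,\qquad
\partial_\al H=H\Theta_\al+\Theta_\al^TH .
\end{equation}
Throughout this section $1<p<2$ and $\frac1q=\frac1p-\frac12$, and $p',q'$ are the
conjugate exponents. Then $W^{1,p}\subset L^q$, $W^{1,q'}\subset L^{p'}$ and, on a disc
or half disc,
\begin{equation}\label{sob}
\|\Theta\zeta\|_{L^{q'}}\le\|\Theta\|_{L^2}\|\zeta\|_{L^{p'}}
\le C\|\Theta\|_{L^2}\|\zeta\|_{W^{1,q'}} .
\end{equation}

\begin{thm}\label{interior}
There is $\epsilon=\epsilon(d,\Lambda,q)>0$ such that the following holds. Let $\Theta$
be $\Lambda$-metric on $B_1$ with $\|\Theta\|_{L^2}\le\epsilon$. Suppose that
$v\in W^{1,2}(B_1,\R^d)$ satisfies
\[
\Big|\int_{B_1}\D v\cdot\D^\Theta\zeta\Big|\le K\|\zeta\|_{W^{1,q'}}
\]
for all compactly supported $\zeta\in W^{1,2}\cap L^\infty(B_1,\R^d)$. Then for $0<r<1$
\[
\|v\|_{W^{1,q}(B_r)}\le C(d,\Lambda,q,r)\big(K+\|v\|_{L^1(B_1)}\big).
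\]
\end{thm}

\subsection{Proof of Theorem \ref{mainPDE}}

Let $\cT$ be the set of $\zeta\in W^{1,2}\cap L^\infty(B_1^+,\R^d)$ with compact support
in $B_1^+\cup I$ and $\zeta''=0$ on $I$. Reflecting and mollifying shows that
\eqref{weak} holds for all $\eta\in\cT$. Since $A$ commutes with $R$ on $I$, we may take
$\eta=A^{-T}\zeta$ with $\zeta\in\cT$. This gives
\begin{equation}\label{weak2}
\int_{B_1^+}\D u\cdot\D^\Theta\zeta=\int_{B_1^+}A^{-1}f\cdot\zeta
+\int_I\mathfrak g\cdot\zeta',\qquad
\Theta_\al:=A^T\partial_\al A^{-T}+A^T\Omega_\al A^{-T}.
\end{equation}
With $H=A^{-1}A^{-T}$ we have
$H\Theta_\al=A^{-1}\partial_\al A^{-T}+A^{-1}\Omega_\al A^{-T}$. The last term is
anti-symmetric, so \eqref{metric} holds. Also $|\Theta|\le C(|\Omega|+|\D A|)$.

Assume first the smallness condition. Take extensions $G\in W^{1,p}(B_1^+)$ of
$\mathfrak g$ and $\hat u\in W^{2,p}(B_1^+)$ of $(0,\mathfrak k)$, and set $v=u-\hat u$
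and $K=\|f\|_{L^p}+\|G\|_{W^{1,p}}+\|\hat u\|_{W^{2,p}}$. Because
$\int_I\mathfrak g\cdot\zeta'=-\int_{B_1^+}\partial_2(G\cdot\zeta')$, H\"older's
inequality and \eqref{sob} give
\begin{equation}\label{half}
\Big|\int_{B_1^+}\D v\cdot\D^\Theta\zeta\Big|\le CK\|\zeta\|_{W^{1,q'}(B_1^+)}
\qquad\text{for }\zeta\in\cT .
\end{equation}
Now reflect as in \cite{SZ}. With $\rho(x_1,x_2)=(x_1,-x_2)$, extend to $B_1$ by
\[
v\circ\rho=Rv,\quad H\circ\rho=RHR,\quad
\Theta_1\circ\rho=R\Theta_1R,\quad\Theta_2\circ\rho=-R\Theta_2R .
\]
On $I$ we have $v=Rv$ and $H=RHR$, so $v,H\in W^{1,2}(B_1)$, and \eqref{metric} holds on
$B_1$. For compactly supported $\zeta\in W^{1,2}\cap L^\infty(B_1)$,
\[
\int_{B_1}\D v\cdot\D^\Theta\zeta=\int_{B_1^+}\D v\cdot\D^\Theta(\zeta+R\zeta\circ\rho),
\qquad \zeta+R\zeta\circ\rho\in\cT .
\]
By \eqref{half} and Theorem \ref{interior},
$\|u\|_{W^{1,q}(B_{r_1}^+)}\le C(K+\|u\|_{L^1})$ for $r_1=\frac{1+r}2$. On $B_{r_1}^+$,
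\eqref{weak2} is the weak form of
\begin{equation}\label{classical}
-\Delta u=A^{-1}f-\Theta_\al^T\partial_\al u,\qquad
\frac{\partial u'}{\partial\vec n}=\mathfrak g,\quad u''=\mathfrak k\ \text{ on }I,
\end{equation}
and the right-hand side is now bounded in $L^p$ by $C(K+\|u\|_{L^1})$. Apply Theorem
\ref{ADN} to each component and take the infimum over $G$ and $\hat u$. This proves the
estimate.

The same argument without the reflection proves the estimate on a full disc with no
boundary conditions. Finally, $\|\Omega\|_{L^2}$ and $\|\D A\|_{L^2}$ are scale invariant
and are small on small discs and half discs. Hence $u\in W^{2,p}_{loc}(B_1^+\cup I)$ in
general. \epf

\subsection{Proof of Theorem \ref{interior}}

Anti-symmetry, in the form \eqref{metric}, is needed only for the second bound in the
next statement.

\begin{prop}\label{adjoint}
There are $\epsilon,C>0$, depending only on $d,\Lambda,q$, with the following property.
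Let $\Theta,H$ be smooth on $\overline{B_1}$ and satisfy \eqref{metric}, with
$\|\Theta\|_{L^2}\le2\epsilon$. For each $h\in C^\infty(\overline{B_1},\R^d\otimes\R^2)$
the problem
\[
\dv(\D^\Theta z)=\dv h\ \text{ in }B_1,\qquad z=0\ \text{ on }\partial B_1
\]
has a solution $z\in C^\infty(\overline{B_1},\R^d)$, and
\[
\|z\|_{W^{1,q'}}\le C\|h\|_{L^{q'}},\qquad \|z\|_{L^\infty}\le C\|h\|_{L^\infty}.
\]
\end{prop}

\pf{Proposition \ref{adjoint}}
Any $W_0^{1,2}$ solution is smooth on $\overline{B_1}$, as the data are. Since
$\Delta z=\dv(h-\Theta z)$, Theorem \ref{CZ}(i) and \eqref{sob} give
$\|z\|_{W^{1,q'}}\le C\|h\|_{L^{q'}}+C\epsilon\|z\|_{W^{1,q'}}$. For small $\epsilon$
this is the first bound. It implies uniqueness, and so existence by the Fredholm
alternative.

The field $\D^\Theta z-h$ is divergence free. So, with $\D^\perp=(-\partial_2,\partial_1)$,
\begin{equation}\label{hodge}
\D z+\Theta z=h+\D^\perp b
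\end{equation}
for some $b\in C^\infty(\overline{B_1},\R^d)$. Put $m=\|z\|_{L^\infty}$ and $a=Hz$. Since
$z$ vanishes on $\partial B_1$, the fields $\D z$ and $\D^\perp b$ are orthogonal in
$L^2$, and thus $\|\D z\|_{L^2}^2+\|\D b\|_{L^2}^2=\|h-\Theta z\|_{L^2}^2$. As
$|\D H|\le C|\Theta|$, it follows that
\begin{equation}\label{ab}
\|\D a\|_{L^2}+\|\D b\|_{L^2}\le C(\|h\|_{L^\infty}+\epsilon m).
\end{equation}
By \eqref{metric} and \eqref{hodge},
\begin{equation}\label{key}
\tfrac12\D(z\cdot a)=a\cdot\D^\Theta z=a\cdot h+a\cdot\D^\perp b .
\end{equation}

We finish with the polar coordinate proof of Wente's inequality from \cite{BC}. Extend
$z,a,h$ by zero and $b$ by $b(x/|x|^2)$. Then $z,a,b$ are Lipschitz, and \eqref{ab} and
\eqref{key} hold on $\R^2$. Take polar coordinates $(\varrho,\theta)$ about a point $x_0$
where $|z|=m$. The radial component of $\D^\perp b$ is $-\varrho^{-1}\partial_\theta b$,
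so integrating \eqref{key} along the rays from $x_0$ gives
\[
\pi\Lambda^{-2}m^2\le\pi(z\cdot a)(x_0)\le Cm\|h\|_{L^\infty}
+\int_0^2\Big(\int_0^{2\pi}a\cdot\partial_\theta b\,d\theta\Big)\frac{d\varrho}{\varrho}.
\]
In the inner integral we may subtract from $a$ its mean on the circle. By Wirtinger's
inequality that integral is at most
$\|\partial_\theta a\|_{L^2(d\theta)}\|\partial_\theta b\|_{L^2(d\theta)}$, and so the
double integral is at most $\|\D a\|_{L^2}\|\D b\|_{L^2}$. With \eqref{ab} we get
\[
m^2\le Cm\|h\|_{L^\infty}+C(\|h\|_{L^\infty}+\epsilon m)^2 .
\]
For small $\epsilon$ this gives $m\le C\|h\|_{L^\infty}$. \epf

\pf{Theorem \ref{interior}}
Choose $\kappa\in C_c^\infty(B_1,[0,1])$ equal to $1$ on $B_r$. Set $\chi=\kappa^{2q}$,
so that $|\D\chi|+|\Delta\chi|\le C\chi^{1-1/q}$, and let $w=\chi v$. For
$\zeta\in C^\infty(\overline{B_1},\R^d)$ an integration by parts gives
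\[
\int\D w\cdot\D^\Theta\zeta=\int\D v\cdot\D^\Theta(\chi\zeta)
+\int v\cdot\big(\zeta\Delta\chi+\partial_\al\chi\,(2\partial_\al\zeta+\Theta_\al\zeta)\big).
\]
By the hypothesis and \eqref{sob},
\begin{equation}\label{cut}
\Big|\int\D w\cdot\D^\Theta\zeta\Big|\le CK_1\|\zeta\|_{W^{1,q'}},\qquad
K_1:=K+\|\chi^{1-1/q}v\|_{L^q}.
\end{equation}
Note that $K_1$ is finite, because $W^{1,2}\subset L^q$.

By \eqref{metric}, $\omega_\al=H\Theta_\al-\frac12\partial_\al H$ is anti-symmetric.
Dilating and mollifying $H$ and $\omega$ gives $H^j\to H$ in $W^{1,2}$ and
$\omega^j\to\omega$ in $L^2$, smooth on $\overline{B_1}$, with the same symmetries and
with $\Lambda^{-2}\Id\le H^j\le\Lambda^2\Id$. Put
$\Theta^j=(H^j)^{-1}(\frac12\D H^j+\omega^j)$. Then $\Theta^j,H^j$ satisfy
\eqref{metric}, and $\Theta^j\to\Theta$ in $L^2$.

Fix a smooth $h$ and, for large $j$, let $z_j$ be the solution that Proposition
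\ref{adjoint} provides for $\Theta^j$. Since $w\in W_0^{1,2}$,
\[
\int\D w\cdot h=\int\D w\cdot\D^{\Theta^j}z_j
=\int\D w\cdot\D^{\Theta}z_j+\int\D w\cdot(\Theta^j-\Theta)z_j .
\]
The first term on the right is bounded by $CK_1\|h\|_{L^{q'}}$, by \eqref{cut}. The
second tends to zero, because the $z_j$ are uniformly bounded. As $h$ is arbitrary,
$\D w\in L^q$ and $\|w\|_{W^{1,q}}\le CK_1$. Since $q>2$, $w$ is bounded, and
\[
\|\chi^{1-1/q}v\|_{L^q}\le\|w\|_{L^\infty}^{1-1/q}\|v\|_{L^1}^{1/q}
\le C\|w\|_{W^{1,q}}^{1-1/q}\|v\|_{L^1}^{1/q}.
\]
Young's inequality now gives $\|w\|_{W^{1,q}}\le C(K+\|v\|_{L^1})$. \epf

\section{The free boundary problem for Dirac-harmonic maps}\label{secDH}

\subsection{The set-up on a half disc}

We use the conventions of \cite{CJWZ,SZ}. Let $\Pi(y)$ be the orthogonal projection of
$\R^n$ onto $T_yN$. For $y\in\cS$ let $P(y)$ be the one onto $T_y\cS$, and let
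$R_\cS=2P-\Pi$, which acts on $T_yN$ as the reflection in $T_y\cS$. A spinor along $\phi$
is a map $\psi:B_1^+\to\C^2\otimes\R^n$ with $\Pi(\phi)\psi=\psi$. Real matrices act on
the second factor, and
\[
\gamma_1=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
\gamma_2=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\tau=\mp\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
act on the first; the sign in $\tau$ is the choice of chirality. We have
$\Par=\gamma_\al\partial_\al$, $\Par^2=-\Delta$ and $\slashed{D}=\Pi(\phi)\Par$. Thus the
integrand of \eqref{L}, of which we take the real part, is
$|\D\phi|^2+\la\psi,\Par\psi\ra$. The boundary conditions are
\begin{equation}\label{chir}
\phi\in\cS,\qquad\psi=\tau R_\cS(\phi)\psi\qquad\text{a.e.\ on }I.
\end{equation}
Being critical means that the derivative of $L$ vanishes along $C^1$ curves of admissible
pairs in $(W^{1,2}\cap L^\infty)\times W^{1,4/3}$ that vary only in a compact subset of
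$B_1^+\cup I$.

The space $W^{1,4/3}(B_1^+)$ embeds in $L^4$, has traces in $L^2(I)$, and is preserved by
multiplication by $W^{1,2}\cap L^\infty$. The $\gamma_\al$ are skew-Hermitian. So for
$\psi,\xi\in W^{1,4/3}$, with $\xi$ compactly supported in $B_1^+\cup I$,
\begin{equation}\label{green}
\int_{B_1^+}\la\psi,\Par\xi\ra=\int_{B_1^+}\la\Par\psi,\xi\ra+\int_I\la\gamma_2\psi,\xi\ra .
\end{equation}

\subsection{Straightening the boundary conditions}

Let $\varpi:\R^n\to\R^n$ be any smooth map that agrees near $\cS$ with the nearest point
projection onto $\cS$, and define
\[
U(y)=\big(\varpi(y),\,y-\varpi(y)\big)\in\R^n\times\R^n .
\]
From now on $d=2n$ and $s=n$. We have $U'+U''=\mathrm{id}$, so $dU$ is everywhere
injective, and $U''=0$ on $\cS$. This single map replaces the Fermi charts. We correct
its failure to be isometric by a matrix square root; a similar square root appears in
\cite{JLZ}.

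\begin{lemma}\label{straight}
There is a smooth $\hat A:N\to GL(2n)$ such that $\hat J:=\hat A\,dU\,\Pi$ satisfies
$\hat J^T\hat J=\Pi$ on $N$. On $\cS$ we have $\hat A=\Id$ and
$\hat J\xi=(P\xi,(\Pi-P)\xi)$, and hence $\hat JR_\cS=R\hat J$.
\end{lemma}

\pf{Lemma \ref{straight}}
The matrix $E=dU\,\Pi$ has kernel $(TN)^\perp$, so the orthogonal projection $\hat Q$
onto its range is smooth on $N$. Set $\hat A=(EE^T+\Id-\hat Q)^{-1/2}$. Then
$\hat J\hat J^T=\hat AEE^T\hat A=\hat Q$. Thus $\hat J$ is a partial isometry with kernel
$(TN)^\perp$, that is, $\hat J^T\hat J=\Pi$. On $\cS$ we have $d\varpi=P$, so
$E\xi=(P\xi,(\Pi-P)\xi)$ is already a partial isometry. There $EE^T=\hat Q$ and
$\hat A=\Id$. \epf

Let $(\phi,\psi)$ be weakly Dirac-harmonic on $B_1^+$ with free boundary on $\cS$. Put
\[
u=U(\phi),\quad A=\hat A(\phi),\quad J=\hat J(\phi),\quad\Psi=J\psi,\quad
\Gamma_\al=(\partial_\al J)J^T,\quad\sigma=\tau R .
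\]
Then $\phi=u'+u''$ and $\psi=J^T\Psi$. On $I$ we have $u''=0$ and $A=\Id$. Below,
$\mathcal O,\mathcal F,\mathcal G,\mathcal Q$ denote real multilinear maps that depend
smoothly on a point of $N$ and are determined by $N$ and $\cS$.

\begin{prop}\label{EL}
The spinor $\Psi$ satisfies
\begin{equation}\label{spin}
\Par\Psi=\gamma_\al\Gamma_\al\Psi\ \text{ in }B_1^+,\qquad\Psi=\sigma\Psi\ \text{ on }I.
\end{equation}
The map $u$ satisfies \eqref{weak}, with $\Omega$ anti-symmetric and
\[
\Omega=\mathcal O(\phi)(\D\phi),\qquad f=\mathcal F(\phi)(\D\phi,\Psi,\Psi),\qquad
\mathfrak g=G|_I,\quad G=\mathcal G(\phi)(\Psi,\Psi).
\]
\end{prop}

\pf{Proposition \ref{EL}}
Write $\Pi$ for $\Pi(\phi)$. The variations $\psi+t\Pi\xi$ with $\xi\in C_c^\infty(B_1^+)$
and \eqref{green} give $\Pi\Par\psi=0$. As $\psi=\Pi\psi$ and $J=J\Pi$, it follows that
\begin{equation}\label{psi}
\Par\psi=\gamma_\al(\partial_\al\Pi)\psi,\qquad
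\Par\Psi=\gamma_\al(\partial_\al J)\psi=\gamma_\al\Gamma_\al\Psi .
\end{equation}
The boundary condition in \eqref{spin} follows from \eqref{chir} and
$\hat JR_\cS=R\hat J$.

For $\xi\in\R^{2n}$ let $\Phi(\cdot,\xi)$ be the time-one flow of the vector field
$\hat J^T\xi$ on $N$. If $\xi''=0$, this field equals $P\xi'$ along $\cS$, so the flow
preserves $\cS$. Given a test function $\eta$ as in \eqref{weak}, set
\[
\phi_t=\Phi(\phi,t\eta),\qquad\psi_t=\hat J(\phi_t)^T\Psi .
\]
These pairs are admissible, because $\hat J^T$ takes values in $TN$ and
$R_\cS\hat J^T=\hat J^TR$ on $\cS$. At $t=0$ their derivatives are $\dot\phi=J^T\eta$ and
$\dot\psi=(d\hat J_\phi(J^T\eta))^T\Psi$. Differentiating $L$ and using \eqref{green},
\[
\int_{B_1^+}\D\phi\cdot\D(J^T\eta)=-\Real\int_{B_1^+}\la\Par\psi,\dot\psi\ra
-\frac12\Real\int_I\la\gamma_2\psi,\dot\psi\ra .
\]
By \eqref{psi}, the right-hand side is $\int f\cdot\eta+\int_I\mathfrak g\cdot\eta'$ with
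$f$ and $\mathfrak g$ of the stated form.

For the left-hand side put $Q=JJ^T$ and $X_\al=J\partial_\al\phi=A\partial_\al u$. Then
$\partial_\al\phi=J^TX_\al$ and $QX_\al=X_\al$, and the integrand is
$X_\al\cdot\partial_\al\eta+\Gamma_\al X_\al\cdot\eta$. Define
$\Omega_\al=\Gamma_\al^T(\Id-Q)-\Gamma_\al$. Since $\Pi(\partial_\al\Pi)\Pi=0$,
\[
\Omega_\al+\Omega_\al^T=-\Gamma_\al^TQ-Q\Gamma_\al=-J\,\partial_\al(J^TJ)\,J^T=0 .
\]
Moreover $\Omega_\al X_\al=-\Gamma_\al X_\al$. So the integrand equals
$X_\al\cdot(\partial_\al\eta+\Omega_\al\eta)$, as in \eqref{weak}. \epf

\subsection{Estimates for the spinor}

The next lemma is standard; compare \cite{Wa} and \cite[Theorems 3.5 and 4.4]{SZ}, from
which we take the reflection.

\begin{lemma}\label{spinor}
Let $\Psi\in W^{1,4/3}(B_1^+,\C^2\otimes\R^d)$ satisfy $\Psi=\sigma\Psi$ on $I$, and let
$0<r<r_1\le1$.
\begin{itemize}
\item[(i)] For $k\ge0$ and $\frac43\le t<\infty$, whenever the right-hand side is finite,
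\[
\|\Psi\|_{W^{k+1,t}(B_r^+)}\le
C\big(\|\Par\Psi\|_{W^{k,t}(B_{r_1}^+)}+\|\Psi\|_{L^t(B_{r_1}^+)}\big).
\]
\item[(ii)] There is $\epsilon=\epsilon(d)>0$ such that, if $\Par\Psi=V\Psi$ for a matrix
function $V$ with $\|V\|_{L^2}\le\epsilon$, then
$\|\Psi\|_{W^{1,12/7}(B_r^+)}\le C\|\Psi\|_{L^4(B_1^+)}$.
\end{itemize}
\end{lemma}

\pf{Lemma \ref{spinor}}
The involution $\sigma$ commutes with $\gamma_1$ and anti-commutes with $\gamma_2$. So
the extension defined by $\Psi\circ\rho=\sigma\Psi$ lies in $W^{1,4/3}(B_1)$ and satisfies
$(\Par\Psi)\circ\rho=\sigma\Par\Psi$. Let $T=\Par(-\Delta)^{-1}$, where $(-\Delta)^{-1}$
is the Newtonian potential. By Theorem \ref{CZ}(ii), $T:L^t(B_1)\to W^{1,t}(B_1)$ is
bounded. For a cut-off $\chi\in C_c^\infty(B_{r_1})$ equal to $1$ on $B_r$,
\begin{equation}\label{rep}
\chi\Psi=T(\chi\Par\Psi)+T(\partial_\al\chi\,\gamma_\al\Psi).
\end{equation}
This proves (i) for $k=0$. For the induction step, difference quotients in $x_1$ preserve
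the boundary condition, which controls $\partial_1\Psi$, and
$\partial_2\Psi=-\gamma_2(\Par\Psi-\gamma_1\partial_1\Psi)$.

For (ii), extend $V$ by $V\circ\rho=\sigma V\sigma$. By \eqref{rep}, $\chi\Psi$ is a
fixed point of
\[
\Xi\mapsto T(V\Xi)+T(\partial_\al\chi\,\gamma_\al\Psi),
\]
and the last term is bounded in $W^{1,4}$ by $C\|\Psi\|_{L^4}$. For $1<t<2$ we have
$\|V\Xi\|_{L^t}\le C\epsilon\|\Xi\|_{W^{1,t}}$. So for small $\epsilon$ the map is a
contraction both on $W^{1,4/3}(B_1)$ and on $W^{1,12/7}(B_1)$. By uniqueness in the
larger space the two fixed points coincide, and the estimate follows. \epf

\section{Smoothness up to the free boundary}\label{secreg}

\pf{Theorem \ref{breg}}
Put $\mu=\|\psi\|_{L^4(B_1^+)}\le1$ and $\delta=\|\D\phi\|_{L^2(B_1^+)}+\mu^2\le2$. Norms
are taken on half discs whose radii decrease at each step and stay above $\frac12$.
Subtract from $u'$ its mean, which changes none of the equations. Since $u''=0$ on $I$,
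the Poincar\'e-Sobolev inequality gives $\|u\|_{L^3}\le C\delta$. Note also that
$|\Omega|+|\D A|+|\Gamma|\le C|\D\phi|$.

For small $\epsilon$, Lemma \ref{spinor}(ii) applies to \eqref{spin} and gives
$\|\Psi\|_{W^{1,12/7}}+\|\Psi\|_{L^{12}}\le C\mu$. We have
\[
|G|\le C|\Psi|^2,\qquad|f|+|\D G|\le C\big(|\Psi|^2|\D\phi|+|\Psi||\D\Psi|\big),
\]
so $\|f\|_{L^{3/2}}+\|G\|_{W^{1,3/2}}\le C\mu^2$. Theorem \ref{mainPDE} with $p=\frac32$,
rescaled to the current half disc, now yields $\|\D u\|_{L^6}\le C\delta$. No further
smallness is needed from here on.

By \eqref{classical}, after renaming $A^{-1}\mathcal F$ as $\mathcal F$,
\begin{equation}\label{boot}
-\Delta u=\mathcal Q(\phi)(\D\phi,\D\phi)+\mathcal F(\phi)(\D\phi,\Psi,\Psi),\qquad
\frac{\partial u'}{\partial\vec n}=G,\quad u''=0\ \text{ on }I,
\end{equation}
where $\D\phi=\D u'+\D u''$. From \eqref{spin},
$\|\Par\Psi\|_{L^4}\le C\|\D\phi\|_{L^6}\|\Psi\|_{L^{12}}\le C\mu$, so Lemma
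\ref{spinor}(i) gives $\|\Psi\|_{W^{1,4}}+\|\Psi\|_{L^\infty}\le C\mu$. Hence
$\|\Delta u\|_{L^3}+\|G\|_{W^{1,3}}\le C\delta$, and Theorem \ref{ADN} gives the case
$k=1$ of
\begin{equation}\label{ind}
\|\D u\|_{W^{k,3}}\le C_k\delta,\qquad\|\Psi\|_{W^{k,3}}\le C_k\mu .
\end{equation}
For $k\ge1$ the space $W^{k,3}$ is an algebra and is preserved by composition with smooth
functions. So if \eqref{ind} holds for $k$, then $\|\Par\Psi\|_{W^{k,3}}\le C\mu$, and
Lemma \ref{spinor}(i) gives $\|\Psi\|_{W^{k+1,3}}\le C\mu$. Then
$\|\Delta u\|_{W^{k,3}}+\|G\|_{W^{k+1,3}}\le C\delta$ by \eqref{boot}, and Theorem
\ref{ADN} gives \eqref{ind} for $k+1$. The theorem follows from the Sobolev embedding and
$\psi=\hat J(\phi)^T\Psi$. \epf

\pf{Theorem \ref{smooth}}
The functional $L$, the boundary conditions and the norms $\|d\phi\|_{L^2}$,
$\|\psi\|_{L^4}$ are unchanged when the metric is multiplied by $e^{2\lambda}$ and the
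spinor by $e^{-\lambda/2}$. About a boundary point choose a conformal chart onto
$B_1^+\cup I$ whose domain is so small that Theorem \ref{breg} applies. At an interior
point use a small disc, and repeat the proof of Theorem \ref{breg} without boundary terms
or reflections. \epf

\appendix
\section{Classical estimates for the Laplacian}

See \cite{GT,Si} for the first theorem and \cite{ADN,Weh} for the second. In both,
$1<t<\infty$.

\begin{thm}\label{CZ}
(i) If $z,F$ are smooth on $\overline{B_1}$, $\Delta z=\dv F$ and $z=0$ on
$\partial B_1$, then $\|z\|_{W^{1,t}}\le C(t)\|F\|_{L^t}$.
(ii) The Newtonian potential is bounded from $L^t(B_1)$ to $W^{2,t}(B_1)$.
\end{thm}

\begin{thm}\label{ADN}
Let $k\ge0$ and $0<r<r_1$. Let $u\in W^{1,t}(B_{r_1}^+)$ be a scalar weak solution of
$-\Delta u=f\in W^{k,t}$. On the flat boundary suppose either that
$\partial u/\partial\vec n=G$ with $G\in W^{k+1,t}(B_{r_1}^+)$, or that $u=G$ with
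$G\in W^{k+2,t}(B_{r_1}^+)$, and let $\|G\|$ be the corresponding norm. Then
\[
\|u\|_{W^{k+2,t}(B_r^+)}\le C(k,t,r,r_1)
\big(\|f\|_{W^{k,t}(B_{r_1}^+)}+\|G\|+\|u\|_{L^t(B_{r_1}^+)}\big).
\]
The same holds on full discs, without $G$.
\end{thm}

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, Estimates near the boundary for
solutions of elliptic partial differential equations satisfying general boundary
conditions I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.

\bibitem{BC} H.~Brezis and J.-M.~Coron, Multiple solutions of $H$-systems and Rellich's
conjecture, \emph{Comm. Pure Appl. Math.} 37 (1984), 149--187.

\bibitem{CJLW} Q.~Chen, J.~Jost, J.~Li and G.~Wang, Dirac-harmonic maps, \emph{Math. Z.}
254 (2006), 409--432.

\bibitem{CJWZ} Q.~Chen, J.~Jost, G.~Wang and M.~Zhu, The boundary value problem for
Dirac-harmonic maps, \emph{J. Eur. Math. Soc.} 15 (2013), 997--1031.

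\bibitem{DF} G.~Di Fratta, A classical elliptic regularity approach to almost harmonic
maps and related systems, arXiv:2606.22468.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential
equations of second order}, Springer, 2001.

\bibitem{JLZ} J.~Jost, L.~Liu and M.~Zhu, The qualitative behavior at the free boundary
for approximate harmonic maps from surfaces, \emph{Math. Ann.} 374 (2019), 133--177.

\bibitem{Ri} T.~Rivi\`ere, Conservation laws for conformally invariant variational
problems, \emph{Invent. Math.} 168 (2007), 1--22.

\bibitem{RS} T.~Rivi\`ere and M.~Struwe, Partial regularity for harmonic maps and related
problems, \emph{Comm. Pure Appl. Math.} 61 (2008), 451--463.

\bibitem{Sch1} A.~Schikorra, A remark on gauge transformations and the moving frame
method, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 27 (2010), 503--515.

\bibitem{Sch2} A.~Schikorra, Boundary regularity for conformally invariant variational
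problems with Neumann data, arXiv:1703.10783.

\bibitem{Sh} B.~Sharp, Higher integrability for solutions to a system of critical
elliptic PDE, \emph{Methods Appl. Anal.} 21 (2014), 221--240.

\bibitem{ST} B.~Sharp and P.~Topping, Decay estimates for Rivi\`ere's equation, with
applications to regularity and compactness, \emph{Trans. Amer. Math. Soc.} 365 (2013),
2317--2339.

\bibitem{SZ} B.~Sharp and M.~Zhu, Regularity at the free boundary for Dirac-harmonic maps
from surfaces, arXiv:1306.4260. Theorem numbers refer to the arXiv text.

\bibitem{Si} C.~G.~Simader, \emph{On Dirichlet's boundary value problem}, Lecture Notes
in Math. 268, Springer, 1972.

\bibitem{Uh} K.~Uhlenbeck, Connections with $L^p$ bounds on curvature, \emph{Comm. Math.
Phys.} 83 (1982), 31--42.

\bibitem{Wa} C.~Wang, A remark on nonlinear Dirac equations, \emph{Proc. Amer. Math.
Soc.} 138 (2010), 3753--3758.

\bibitem{Weh} K.~Wehrheim, \emph{Uhlenbeck compactness}, European Mathematical Society,
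2004.

\bibitem{We} H.~C.~Wente, An existence theorem for surfaces of constant mean curvature,
\emph{J. Math. Anal. Appl.} 26 (1969), 318--344.

\end{thebibliography}
\end{document}
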